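\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}

\title{Exit problems and generalized Dirichlet problems:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Feynman-Kac functional of a Feller process, stopped on leaving a bounded set, is a generalized viscosity solution of the associated Dirichlet problem for all data: the irregular boundary points must have neighborhoods of uniformly small discounted exit probability. This replaces the sufficient condition of Han, Song and Wang, which forces regular and irregular points onto different components of the boundary. We also identify the extremal sub- and supersolutions and characterize the comparison principle. As an application, we decide well-posedness for the fractional Laplacian of any order $\alpha$ with a smooth drift on a smooth domain. The problem is always well posed if $\alpha\ge 1/2$. For every $\alpha<1/2$ it can fail to have a solution, already for a constant drift on an annulus.
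\end{abstract}

\section{Introduction}

Let $\cL$ be the generator of a Feller process $X$ on $\R^d$, let $O$ be a bounded open set, and let $\lambda>0$. Our subject is the Dirichlet problem
\begin{equation}\label{eq:pde}
-\cL u+\lambda u-\ell=0 \text{ on } O,\qquad u=g \text{ on } O^c,
\end{equation}
together with its natural candidate solution
\begin{equation}\label{eq:fk}
v(x)=\E^x\Big[\int_0^\zeta e^{-\lambda s}\ell(X_s)\,ds+e^{-\lambda\zeta}g(X_\zeta)\Big],
\end{equation}
where $\zeta$ is the exit time from $\bar O$. The operator may be degenerate and nonlocal. The boundary therefore splits into a regular part $\partial_0O$, from which $X$ leaves $\bar O$ at once, and an irregular part $\partial_1O$, on which $v$ may differ from $g$. For this reason the boundary condition is understood in the generalized viscosity sense \cite{CIL92,BCI08}. A solution in this sense is still required to be continuous on $\bar O$.

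For degenerate diffusions, the connection between \eqref{eq:pde} and \eqref{eq:fk}, including the role of closedness of the regular set, is classical \cite{SV72,Fre85}. The viscosity theory of exit problems was developed in \cite{BP88,BB95}. Recently Ramil and Rousset \cite{RR26} classified the boundary points for a class of kinetic diffusions, and showed that continuity can fail at irregular points that are limits of regular ones. For jump diffusions, Bayraktar and Song \cite{BS18} treated the case $\partial_1O=\emptyset$. Han, Song and Wang \cite{HSW18} then proved, for a general Feller process, that $v$ is a generalized viscosity solution under the hypothesis
\begin{equation}\tag{H}\label{H}
\PP^x(\hat\Pi\in\bar N_1)=0\ \text{ for all }x\in\bar O,\ \text{ for some open }N_1\supset\partial_1O .
\end{equation}
Here $\hat\Pi$ is the position of $X$ at its exit time from $O$.

Hypothesis \eqref{H} is restrictive. A process started at a regular point $x$ has $\hat\Pi=x$. Thus \eqref{H} gives $\partial_1O=\partial O\cap N_1=\partial O\cap\bar N_1$, and no component of $\partial O$ can contain points of both types. The comparison theorem of Topp \cite{Top14}, for operators of order $\alpha<1$ with a drift, assumes a similar separation. Zhang and Zhao \cite{ZZ18} allow inflow and outflow points to meet for such operators, under a condition that forces $\alpha\ge1/2$, and they ask whether it can be dropped.

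We replace \eqref{H} by a condition that is both necessary and sufficient (Theorem \ref{t:exist}). We then give a necessary and sufficient condition for the comparison principle (Theorem \ref{t:unique}); uniqueness is not addressed in \cite{HSW18}. Costantini and Kurtz \cite{CK15} showed that comparison implies uniqueness for the martingale problem, and our result contains an implication in the opposite direction for the Dirichlet problem. Finally, Theorem \ref{t:stable} makes the conditions explicit for stable processes with drift, and shows that the threshold $1/2$ of \cite{ZZ18} cannot be lowered.

The proofs in \cite{BS18,HSW18} rest on continuity of the exit maps in the Skorokhod topology. We study limits of occupation and exit measures instead. Limits of this kind are familiar in the theory of balayage \cite{Han83}, and the identity that they satisfy is of the type used by Rost \cite{Ros71} to describe stopping distributions. The duality between such measures and smooth supersolutions is a standard idea in control theory \cite{FV89}; see \cite{HJV21} for exit problems of diffusions. We combine it with the bump construction from Perron's method \cite{CIL92}.

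Section \ref{sec:setup} contains the definitions and the main results. Existence is proved in Section \ref{sec:exist} and uniqueness in Section \ref{sec:unique}. Section \ref{sec:app} gives the applications, and the appendix relates our uniqueness hypothesis to the martingale problem.

\section{Problem setup and definitions}\label{sec:setup}

We begin with an example that \eqref{H} does not cover, and then fix the notation needed to state the results.

\subsection{An example}\label{sec:ex}

Let $d\ge2$ and $0<\alpha<1$, and take
\[
O=\{1<|x|<2\},\qquad \cL=\partial_{x_1}-(-\Delta)^{\alpha/2},\qquad \ell=1,\quad g=0 .
\]
Over short times the drift dominates the noise. Each boundary sphere thus has an irregular half, where the drift points into $O$, and a regular half, where it points out. Hence \eqref{H} fails.

The outcome is decided on the equator $\{|x|=1,\ x_1=0\}$. In time $t$ the drift carries a point of this equator a distance of order $t^2$ into $O$, while the noise has size $t^{1/\alpha}$. We prove in Section \ref{sec:stable} that $v$ is the unique generalized viscosity solution when $\alpha\ge1/2$, and that no generalized viscosity solution exists when $\alpha<1/2$.

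\subsection{Setup}

Write $C_0$ for the continuous functions on $\R^d$ that vanish at infinity, and $C_0^\infty$ for the smooth functions that lie in $C_0$ together with all their derivatives. The following is in force throughout.

\begin{assumption}\label{a}
\begin{enumerate}
\item $X$ is a conservative Feller process on $\R^d$, with c\`adl\`ag paths, semigroup $(P_t)$ and the usual augmented filtration. Its generator satisfies $C_0^\infty\subset\mathcal D(\cL)$.
\item $O$ is nonempty, bounded and open, and $\lambda>0$.
\item The \emph{data} are a pair $(\ell,g)\in C(\bar O)\times C_0$.
\end{enumerate}
\end{assumption}

This is the setting of \cite{HSW18}, without connectedness of $O$ and Lipschitz continuity of the data. We use freely the strong Markov property, Blumenthal's zero-one law, quasi-left continuity, Dynkin's formula and the positive maximum principle \cite{EK86,RY99}. The resolvent $Rf(x)=\E^x\int_0^\infty e^{-\lambda s}f(X_s)\,ds$ maps $C_0$ onto the dense subspace $\mathcal D(\cL)$ and inverts $\lambda-\cL$.

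Define
\[
\zeta=\inf\{t>0:X_t\notin\bar O\},\quad \hat\zeta=\inf\{t>0:X_t\notin O\},\quad \Pi=X_\zeta,\quad\hat\Pi=X_{\hat\zeta}.
\]
An event involving $\Pi$ or $\hat\Pi$ is understood to include finiteness of the corresponding time. Put
\[
\partial_0O=\{x\in\partial O:\PP^x(\zeta=0)=1\},\qquad \partial_1O=\partial O\setminus\partial_0O,\qquad A=\bar O^c\cup\partial_0O .
\]
The discounted occupation and exit measures are
\[
\mu_x(f)=\E^x\int_0^\zeta e^{-\lambda s}f(X_s)\,ds,\qquad \nu_x(f)=\E^x[e^{-\lambda\zeta}f(\Pi)].
\]
Thus $v(x)=\mu_x(\ell)+\nu_x(g)$ for all $x\in\R^d$, and $v=g$ on $A$. Let
\[
w(x)=\E^x\int_0^\zeta e^{-\lambda s}ds,\qquad \hat w(x)=\E^x\int_0^{\hat\zeta}e^{-\lambda s}ds .
\]
Then $w$ is the functional \eqref{eq:fk} for the data $(1,0)$, and $A=\{w=0\}$.

For a closed set $F$ let $\sigma_F=\inf\{t\ge0:X_t\notin F\}$. Right continuity gives $\zeta=\sigma_{\bar O}$. Hence $\zeta=h+\zeta\circ\theta_h$ for every finite $h\le\zeta$, where $\theta$ is the shift. The strong Markov property at $h=\zeta$ and at $h=\hat\zeta$ yields
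\begin{equation}\label{eq:same}
\PP^x(\Pi\notin A)=0,\qquad \PP^x(\hat\zeta<\zeta)=\PP^x(\hat\Pi\in\partial_1O).
\end{equation}
Finally, let $F_k=\{y:\dist(y,O^c)\ge1/k\}$ and $\sigma_k=\sigma_{F_k}$. Then
\begin{equation}\label{eq:qlc}
\sigma_k\uparrow\hat\zeta\quad\PP^x\text{-a.s., for } x\in O .
\end{equation}
Indeed, $\sigma_k\le\hat\zeta$ and $\dist(X_{\sigma_k},O^c)\le1/k$. By quasi-left continuity, $X$ is in $O^c$ at the time $\lim_k\sigma_k$ whenever this time is finite.

\subsection{Dirichlet problems and viscosity solutions}

Put $G(\phi,x)=\lambda\phi(x)-\cL\phi(x)-\ell(x)$. For $u:\bar O\to\R$ and $x\in\bar O$, let
\[
J^+(u,x)=\{\phi\in C_0^\infty:\ \phi\ge u\text{ on }\bar O,\ \ \phi\ge g\text{ on }\bar O^c,\ \ \phi(x)=u(x)\}.
\]
The following notion of solution is that of \cite{HSW18}.

\begin{definition}
An upper semicontinuous $u:\bar O\to\R$ is a \emph{generalized subsolution} of \eqref{eq:pde} if $G(\phi,x)\le0$ for all $\phi\in J^+(u,x)$, at every $x\in O$ and at every $x\in\partial O$ with $u(x)>g(x)$. It is a \emph{generalized supersolution} when $u$ is instead lower semicontinuous and $-u$ is a generalized subsolution for the data $(-\ell,-g)$. A \emph{generalized viscosity solution} is a function in $C(\bar O)$ with both properties.

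We say that \emph{comparison holds} if, for all data, every generalized subsolution lies below every generalized supersolution on $O$.
\end{definition}

Since $O$ is dense in $\bar O$, comparison implies that there is at most one generalized viscosity solution.

\subsection{Main results}

With $N$ ranging over the open subsets of $\R^d$ that contain $\partial_1O$, define
\[
\kappa=\inf_N\ \sup_{x\in\bar O}\E^x\big[e^{-\lambda\zeta};\,\Pi\in N\big],\qquad
\hat\kappa=\inf_N\ \sup_{x\in O}\E^x\big[e^{-\lambda\hat\zeta};\,\hat\Pi\in N\big].
\]
We write $v^*$ and $v_*$ for the semicontinuous envelopes of $v|_{\bar O}$, and take a supremum over the empty set to be $0$.

\begin{theorem}\label{t:exist}
The following are equivalent.
\begin{enumerate}
\item[(i)] $v$ is a generalized viscosity solution of \eqref{eq:pde} for all data.
\item[(ii)] $v$ is a generalized viscosity solution for the data $(1,0)$.
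\item[(iii)] $\kappa=0$.
\end{enumerate}
If $X$ has continuous paths, they are also equivalent to closedness of $\partial_0O$.

Whatever the value of $\kappa$, for all data $v^*$ is a generalized subsolution, $v_*$ is a generalized supersolution, and
\begin{equation}\label{eq:osc}
\limsup_{\bar O\ni y\to x}|v(y)-v(x)|\le\kappa\,\sup_{\partial_1O}|v-g|\qquad\text{for all }x\in\bar O .
\end{equation}
\end{theorem}

Hypothesis \eqref{H} gives $\hat\kappa=0$, which implies $\kappa=0$ by Proposition \ref{p:hat} below. So Theorem \ref{t:exist} contains the main theorem of \cite{HSW18}. By \eqref{eq:osc}, it also shows that $v$ is continuous for any particular data such that $v=g$ on $\partial O$.

Viscosity solutions see $\cL$ only through its action on $C_0^\infty$, and this matters for uniqueness. For $x\in\bar O$, let $\cM(x)$ be the set of pairs $(\mu,\nu)$ of finite nonnegative measures, on $\bar O$ and on $O^c$ respectively, such that
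\begin{equation}\label{eq:dyn}
\phi(x)=\mu(\lambda\phi-\cL\phi)+\nu(\phi)\qquad\text{for all }\phi\in C_0^\infty .
\end{equation}
By Dynkin's formula, $(\mu_x,\nu_x)\in\cM(x)$. Consider the condition
\begin{itemize}
\item[(U)] for every $x\in O$ and every $(\mu,\nu)\in\cM(x)$, identity \eqref{eq:dyn} holds for all $\phi\in\mathcal D(\cL)$.
\end{itemize}
It is immediate if $C_0^\infty$ is a core for $\cL$. More generally, it holds whenever the martingale problem for $(\cL,C_0^\infty)$ is well posed (Appendix \ref{sec:mp}).

\begin{theorem}\label{t:unique}
\begin{enumerate}
\item[(a)] For all data, the functions
\[
v^+(x)=\max_{(\mu,\nu)\in\cM(x)}\{\mu(\ell)+\nu(g)\},\qquad v^-(x)=\min_{(\mu,\nu)\in\cM(x)}\{\mu(\ell)+\nu(g)\}
\]
are the largest generalized subsolution and the smallest generalized supersolution, respectively.
\item[(b)] Comparison holds if and only if {\rm(U)} holds and $\PP^x(\hat\Pi\in\partial_1O)=0$ for all $x\in O$.
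\item[(c)] Comparison holds and $v$ is a generalized viscosity solution for all data if and only if {\rm(U)} holds and $\hat\kappa=0$.
\end{enumerate}
\end{theorem}

The next examples rule out the obvious simplifications of these conditions.

\begin{example}[The neighborhoods are needed]
Let $X$ be Brownian motion in $\R^3$, and let $O$ be a domain whose only irregular point is the tip of a Lebesgue spine. Points are polar, so $\PP^x(\hat\Pi\in\partial_1O)=0$ for all $x\in\bar O$. But $\partial_0O$ is not closed, so $\kappa>0$.
\end{example}

\begin{example}[With jumps, closedness is not enough]
Let $O=(0,1)$ and $\cL\phi(x)=\phi(-x)-\phi(x)$. Then $\partial_0O=\emptyset$, and a process started in $O$ never exits at $\partial_1O$. However, $w(0)=1/\lambda$, while $w=1/(1+\lambda)$ on $(0,1]$. Here $\kappa=1/(1+\lambda)$, so \eqref{eq:osc} is an equality at $x=0$ for the data $(1,0)$.
\end{example}

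\begin{example}[Existence without uniqueness]
For planar Brownian motion in the unit disc slit along a radius, $\partial_0O$ is the circle, so $\kappa=0$. The slit is hit with positive probability, so $\hat\kappa>0$. Both $w$ and the classical solution $\hat w$ are generalized viscosity solutions for the data $(1,0)$.
\end{example}

\begin{example}[Condition (U) is not automatic]
Let $O=(-1,1)$, and let $X$ be the flow of $\dot x=\sqrt{|x|}\wedge1$ that crosses $0$ without pausing. Assumption \ref{a} holds and $\hat\kappa=0$. Since $\cL\phi(0)=0$ for $\phi\in C_0^\infty$, the set $\cM(0)$ also contains $(\delta_0/\lambda,0)$. Hence comparison fails.
\end{example}

\section{The existence of a generalized viscosity solution}\label{sec:exist}

We first reduce Theorem \ref{t:exist} to the continuity of $v$. We then describe the limits of $(\mu_y,\nu_y)$ as $y$ approaches a point of $\bar O$.

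\subsection{The viscosity property}

Suppose that an upper semicontinuous $u$ is not a generalized subsolution. Then there are $x\in\bar O$, $\phi\in J^+(u,x)$, an open ball $B$ centered at $x$, and $c>0$ such that
\begin{equation}\label{eq:fail}
G(\phi,\cdot)\ge c\ \text{ on }B\cap\bar O,\qquad \phi-g\ge c/\lambda\ \text{ on }B\cap O^c .
\end{equation}
If $x\in O$ we take $B\subset O$, so that the second condition is void.

\begin{lemma}\label{l:env}
$v^*$ is a generalized subsolution and $v_*$ is a generalized supersolution. In particular, $v$ is a generalized viscosity solution if and only if it is continuous on $\bar O$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $v^*$. Suppose that \eqref{eq:fail} holds with $u=v^*$. Then $\psi=\phi-v$ is nonnegative on $\R^d$, and $\psi(y_n)\to0$ along some sequence $\bar O\ni y_n\to x$. Let $S$ be the exit time from $B$, and let $h=S\wedge\zeta$. For $y\in B\cap\bar O$, Dynkin's formula and the strong Markov property give
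\[
\psi(y)=\E^y\Big[\int_0^he^{-\lambda s}G(\phi,X_s)\,ds+e^{-\lambda h}\psi(X_h)\Big].
\]
On $\{\zeta<S\}$ we have $\Pi\in A\cap B$ a.s., so $\psi(\Pi)=(\phi-g)(\Pi)\ge c/\lambda$. Therefore
\[
\psi(y)\ge c\,\E^y\int_0^Se^{-\lambda s}ds .
\]
Choose $\eta\in C_c^\infty(B)$ equal to $1$ near $x$. For $y$ near $x$, Dynkin's formula gives $1\le\|(\lambda-\cL)\eta\|_\infty\,\E^y\int_0^Se^{-\lambda s}ds$. This contradicts $\psi(y_n)\to0$.
\end{proof}

\subsection{Limits of exit measures}

Call a pair $(\mu,\nu)$ of finite nonnegative measures, on $\bar O$ and on $O^c$, \emph{admissible at} $x\in\bar O$ if
\begin{equation}\label{eq:adm}
Rf(x)=\mu(f)+\nu(Rf)\qquad\text{for all }f\in C_0 .
\end{equation}
This is an equality of finite measures, so it extends to bounded Borel $f$. It is equivalent to \eqref{eq:dyn} for all $\phi\in\mathcal D(\cL)$. The pair $(\mu_x,\nu_x)$ is admissible at $x$.

\begin{lemma}\label{l:key}
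Let $(\mu,\nu)$ be admissible at $x\in\bar O$.
\begin{enumerate}
\item[(1)] For all data,
\[
\mu(\ell)+\nu(g)=v(x)-\int_{\partial_1O}(v-g)\,d\nu .
\]
In particular, $\mu(\bar O)\le w(x)$.
\item[(2)] The statements $\mu(\bar O)=w(x)$, \ $\nu(\partial_1O)=0$ \ and \ $(\mu,\nu)=(\mu_x,\nu_x)$ are equivalent.
\item[(3)] If $x\in O$, then $\mu(\bar O)\ge\hat w(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be closed, $q=1_{F^c}$ and $I_t=\int_0^tq(X_s)\,ds$. For bounded Borel $f$ put
\[
U^nf(y)=\E^y\int_0^\infty e^{-\lambda t-nI_t}f(X_t)\,dt,\qquad U_Ff(y)=\E^y\int_0^{\sigma_F}e^{-\lambda t}f(X_t)\,dt .
\]
Since $F^c$ is open and the paths are right continuous, $I_t>0$ exactly when $t>\sigma_F$. Thus $U^nf\to U_Ff$ pointwise and boundedly. The identity
\[
1-e^{-nI_t}=\int_0^tnq(X_s)e^{-n(I_t-I_s)}ds
\]
and the Markov property give $U^nf=R(f-nqU^nf)$. Hence \eqref{eq:adm} yields
\begin{equation}\label{eq:pen}
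U^nf(x)=\mu(f)-n\,\mu(qU^nf)+\nu(U^nf).
\end{equation}

(1) Take $F=\bar O$, and write $Uf(y)=\mu_y(f)$ and $Hf(y)=\nu_y(f)$. The middle term in \eqref{eq:pen} vanishes, so in the limit
\[
Uf(x)=\mu(f)+\nu(Uf).
\]
Subtracting this from \eqref{eq:adm} and using $R=U+HR$, we obtain $HRf(x)=\nu(HRf)$. The range of $R$ is dense in $C_0$, so $Hg(x)=\nu(Hg)$ for all $g\in C_0$. Since $v=U\ell+Hg$, it follows that $v(x)=\mu(\ell)+\nu(v)$. This proves (1), because $v=g$ on $A=O^c\setminus\partial_1O$.

(2) Apply (1) to the data $(1,0)$. As $w>0$ on $\partial_1O$, the first two statements are equivalent. If they hold, (1) gives $\mu(\ell)+\nu(g)=\mu_x(\ell)+\nu_x(g)$ for all data, which is the third. The third clearly implies the first.

(3) Take $F=F_k$ and $f=1$ in \eqref{eq:pen}, and discard the middle term, which is nonpositive. Since $U_{F_k}1=0$ on $O^c$, we get $U_{F_k}1(x)\le\mu(\bar O)$. Now let $k\to\infty$ and use \eqref{eq:qlc}.
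\end{proof}

Let $\bar O\ni y_n\to x$. The measures $\mu_{y_n}$ and $\nu_{y_n}$ have bounded masses, and are carried by the compact set $\bar O$ and the closed set $O^c$, respectively. Along a subsequence, therefore, $\mu_{y_n}(\ell)\to\mu(\ell)$ and $\nu_{y_n}(g)\to\nu(g)$ for all data, for some finite measures $\mu$ on $\bar O$ and $\nu$ on $O^c$. We call $(\mu,\nu)$ a \emph{limit pair at} $x$. Along this subsequence,
\begin{equation}\label{eq:port}
\nu(N)\le\liminf_n\nu_{y_n}(N),\qquad \nu(K)\ge\limsup_n\nu_{y_n}(K)
\end{equation}
for open $N$ and compact $K$.

Since $R$ maps $C_0$ into itself, \eqref{eq:adm} passes to the limit. Hence \emph{every limit pair is admissible}. By Lemma \ref{l:key}(1), it follows that $w$ is always upper semicontinuous on $\bar O$.

\subsection{The necessary and sufficient condition}

\begin{proof}[Proof of Theorem \ref{t:exist}]
The statement about the envelopes is Lemma \ref{l:env}. By \eqref{eq:port}, every limit pair satisfies $\nu(\partial_1O)\le\kappa$. Every cluster value of $v$ at $x$ equals $\mu(\ell)+\nu(g)$ for some limit pair at $x$. Hence Lemma \ref{l:key}(1) gives \eqref{eq:osc}. Together with Lemma \ref{l:env}, this shows that (iii) implies (i). Clearly (i) implies (ii).

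Assume (ii), so that $w$ is continuous on $\bar O$. A limit pair at any $x$ then has $\mu(\bar O)=w(x)$, and so $\nu(\partial_1O)=0$ by Lemma \ref{l:key}(2). The set $\partial_1O$ is the union of the compact sets $K_j=\{z\in\partial O:w(z)\ge1/j\}$, $j\ge1$. Let $K_j^\delta$ denote the open $\delta$-neighborhood of $K_j$, and fix $\epsilon>0$. We claim that for each $j$ there is $\delta_j>0$ with
\[
\sup_{y\in\bar O}\nu_y(K_j^{\delta_j})\le\epsilon2^{-j}.
\]
If not, choose $y_n\in\bar O$ with $\nu_{y_n}(K_j^{1/n})>\epsilon2^{-j}$, and pass to a convergent subsequence that has a limit pair $(\mu,\nu)$. By \eqref{eq:port}, the closure of $K_j^\delta$ has $\nu$-measure at least $\epsilon2^{-j}$ for every $\delta>0$. Then $\nu(K_j)>0$, a contradiction. The open set $N=\bigcup_jK_j^{\delta_j}$ now shows that $\kappa\le\epsilon$. This proves (iii).

Finally, (ii) always implies that $\partial_0O=\partial O\cap\{w=0\}$ is closed. Conversely, suppose that $\partial_0O$ is closed and the paths are continuous. For a start in $\bar O$, the exit point $\Pi$ lies a.s.\ in $\bar O\cap A=\partial_0O$ when $\zeta<\infty$. The choice $N=\R^d\setminus\partial_0O$ gives $\kappa=0$.
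\end{proof}

\begin{proposition}\label{p:hat}
We have $\hat\kappa=0$ if and only if $\kappa=0$ and $\PP^x(\hat\Pi\in\partial_1O)=0$ for all $x\in O$.
\end{proposition}

\begin{proof}
Either side implies, by \eqref{eq:same}, that $\hat\zeta=\zeta$ a.s.\ for every start in $O$. This gives the ``if'' part. For the converse, let $\hat\kappa=0$. For each $\epsilon>0$ choose an open $N_\epsilon\supset\partial_1O$ such that $\nu_y(N_\epsilon)\le\epsilon$ for all $y\in O$. Given $x\in\partial O$, take a limit pair at $x$ along a sequence in $O$. By \eqref{eq:port}, $\nu(N_\epsilon)\le\epsilon$ for every $\epsilon$. So $\nu(\partial_1O)=0$, and $\nu=\nu_x$ by Lemma \ref{l:key}(2). Thus $\nu_x(N_\epsilon)\le\epsilon$ for all $x\in\bar O$, and $\kappa=0$.
\end{proof}

\subsection{A local criterion}

In applications, $\hat\kappa=0$ can be checked by short-time estimates near individual irregular points. Let $B_r(z)$ be the open ball with center $z$ and radius $r$.

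\begin{proposition}\label{p:local}
Suppose that
\begin{enumerate}
\item[(L1)] for each $z\in\partial_1O$, the quantity
\[
\omega_z(t)=\lim_{r\downarrow0}\ \sup_{y\in\bar O\cap B_r(z)}\PP^y(\hat\zeta\le t)
\]
tends to $0$ as $t\downarrow0$;
\item[(L2)] $\PP^x(\hat\Pi\in\partial_1O,\ \hat\Pi\ne X_{\hat\zeta-})=0$ for all $x\in O$.
\end{enumerate}
Then $\hat\kappa=0$.
\end{proposition}

\begin{proof}
Fix $x\in O$, and let $E=\{X_{\hat\zeta-}=\hat\Pi\in\partial_1O\}$. On $E$ we have $\sigma_k<\hat\zeta$ for all $k$, because $X_t\in F_k$ for $t<\sigma_k$. Thus $O\ni X_{\sigma_k}\to\hat\Pi$ by \eqref{eq:qlc}, and (L1) gives $\liminf_k\hat w(X_{\sigma_k})>0$ a.s.\ on $E$. On the other hand,
\[
\E^x\big[e^{-\lambda\sigma_k}\hat w(X_{\sigma_k});\,\sigma_k<\hat\zeta\big]=\E^x\int_{\sigma_k}^{\hat\zeta}e^{-\lambda s}ds\longrightarrow0 .
\]
By Fatou's lemma, $\PP^x(E)=0$. With (L2), this gives $\PP^x(\hat\Pi\in\partial_1O)=0$. Hence $\hat w=w$ on $O$.

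By Lemma \ref{l:env}, Theorem \ref{t:exist} and Proposition \ref{p:hat}, it remains to show that $w$ is continuous on $\bar O$. We know that it is upper semicontinuous. It is lower semicontinuous at points of $\partial_0O$, where it vanishes, and at points of $O$, by Lemma \ref{l:key}(3).

Let $z\in\partial_1O$. The function $f=w1_O$ is nonnegative and lower semicontinuous on $\R^d$, hence so is $P_tf$. For $y\in\bar O$ and $t>0$,
\[
w(y)=\E^y\int_0^{t\wedge\zeta}e^{-\lambda s}ds+e^{-\lambda t}\,\E^y[w(X_t);\,t<\zeta].
\]
The variables $w(X_t)1_{\{t<\zeta\}}$ and $f(X_t)$ take values in $[0,1/\lambda]$ and agree on $\{t<\hat\zeta\}$. Therefore
\[
|w(y)-e^{-\lambda t}P_tf(y)|\le t+\lambda^{-1}\PP^y(\hat\zeta\le t).
\]
Applying this at $y$ and at $z$ gives $\liminf_{\bar O\ni y\to z}w(y)\ge w(z)-2t-2\lambda^{-1}\omega_z(t)$. Now let $t\downarrow0$.
\end{proof}

\section{The uniqueness of the generalized viscosity solution}\label{sec:unique}

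We compare semicontinuous subsolutions with smooth supersolutions. Let
\[
\cS=\{\phi\in C_0^\infty:\ G(\phi,\cdot)\ge0\text{ on }\bar O,\ \ \phi\ge g\text{ on }O^c\},\qquad p(x)=\inf_{\phi\in\cS}\phi(x).
\]
Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $\bar O$. By the positive maximum principle,
\begin{equation}\label{eq:chi}
(\lambda-\cL)\chi\ge\lambda\quad\text{on }\bar O .
\end{equation}
A series of dilated cut-off functions provides $\psi\in C_0^\infty$ with $\psi\ge|g|$, and then $\psi+M\chi\in\cS$ for large $M$. So $\cS$ is nonempty.

\subsection{Duality}

\begin{lemma}\label{l:dual}
For $x\in\bar O$, the maximum defining $v^+(x)$ is attained and equals $p(x)$.
\end{lemma}

\begin{proof}
If $(\mu,\nu)\in\cM(x)$ and $\phi\in\cS$, then \eqref{eq:dyn} gives $\mu(\ell)+\nu(g)\le\phi(x)$. In particular $p(x)\ge v(x)$, so $p(x)$ is finite.

Regard $p(x)$ as a function $\mathfrak p$ of $(\ell,g)\in C(\bar O)\times C_0(O^c)$. It is sublinear. By the Hahn-Banach theorem, there is a linear functional $\Lambda\le\mathfrak p$ that agrees with $\mathfrak p$ at the given data. On nonpositive pairs $\mathfrak p\le0$, as the choice $\phi=0$ shows. Thus $\Lambda$ is a positive functional on a Banach lattice, and is therefore bounded. By the Riesz theorem it is represented by a pair $(\mu,\nu)$ of finite nonnegative measures.

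For $\phi\in C_0^\infty$, the definition of $\mathfrak p$ gives $\Lambda((\lambda-\cL)\phi,\phi)\le\phi(x)$. Applying this to $\pm\phi$ proves \eqref{eq:dyn}. So $(\mu,\nu)\in\cM(x)$, and $\mu(\ell)+\nu(g)=p(x)$.
\end{proof}

\subsection{The largest subsolution}

\begin{lemma}\label{l:perron}
The restriction of $p$ to $\bar O$ is the largest generalized subsolution.
\end{lemma}

\begin{proof}
\emph{1. Every generalized subsolution $u$ lies below $p$.} Let $\phi\in\cS$, and suppose that $M=\max_{\bar O}(u-\phi)$ is positive and attained at $x$. Then $\phi+M\chi\in J^+(u,x)$, and $u(x)>g(x)$ if $x\in\partial O$. But $G(\phi+M\chi,x)\ge\lambda M>0$ by \eqref{eq:chi}, a contradiction.

\emph{2. A smooth minimum.} For $\phi_0,\dots,\phi_k\in C_0^\infty$ and $\epsilon>0$, set
\[
\Psi=-\epsilon\log\Big(\frac1{k+1}\sum_{i=0}^ke^{-\phi_i/\epsilon}\Big),\qquad a_i=\frac{e^{-\phi_i/\epsilon}}{\sum_je^{-\phi_j/\epsilon}} .
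\]
Then $\Psi\in C_0^\infty$ and
\begin{equation}\label{eq:min}
\min_i\phi_i\le\Psi\le\min_i\phi_i+\epsilon\log(k+1).
\end{equation}
The function $\Psi$ is a concave function of $(\phi_0,\dots,\phi_k)$, with partial derivatives $a_i$. Hence, for fixed $y$, the function $\Psi-\sum_ia_i(y)\phi_i$ attains its global maximum at $y$. This maximum is nonnegative, since the function vanishes at infinity. The positive maximum principle and $\sum_ia_i=1$ give
\begin{equation}\label{eq:conc}
G(\Psi,y)\ge\sum_ia_i(y)\,G(\phi_i,y),\qquad y\in\bar O .
\end{equation}

\emph{3. $p$ is a generalized subsolution.} It is upper semicontinuous, and $p\ge g$ on $\partial O$. Suppose that \eqref{eq:fail} holds with $u=p$, and note that $\phi\ge g$ on all of $O^c$. Choose $\eta\in C_c^\infty(\R^d)$ with $\eta(x)<0$, $\eta\ge0$ outside $B$, and $\eta>0$ on $\bar O\setminus B$. For small $s>0$, the function $\phi_0=\phi+s\eta$ satisfies
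\begin{gather*}
G(\phi_0,\cdot)\ge0\text{ on }B\cap\bar O,\qquad \phi_0\ge g\text{ on }O^c,\\
\phi_0>p\text{ on }\bar O\setminus B,\qquad\phi_0(x)<p(x).
\end{gather*}
By compactness, there are $\phi_1,\dots,\phi_k\in\cS$ and $\delta>0$ such that $\min_{i\ge1}\phi_i\le\phi_0-2\delta$ on $\bar O\setminus B$. Add $\delta\chi$ to each of $\phi_1,\dots,\phi_k$. Then $G(\phi_i,\cdot)\ge\lambda\delta$ on $\bar O$ for $i\ge1$, and $a_0\le e^{-\delta/\epsilon}$ on $\bar O\setminus B$.

For small $\epsilon$, \eqref{eq:conc} now gives $G(\Psi,\cdot)\ge0$ both on $B\cap\bar O$ and on $\bar O\setminus B$. By \eqref{eq:min}, $\Psi\ge g$ on $O^c$, so $\Psi\in\cS$. But \eqref{eq:min} also gives $\Psi(x)<p(x)$ for small $\epsilon$, a contradiction.
\end{proof}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Part (a) follows from Lemmas \ref{l:dual} and \ref{l:perron}, applied to $(\ell,g)$ and to $(-\ell,-g)$.

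By (a), comparison holds if and only if $v^+=v^-$ on $O$ for all data. This means that
\begin{equation}\label{eq:single}
\cM(x)=\{(\mu_x,\nu_x)\}\qquad\text{for all }x\in O .
\end{equation}
Assume \eqref{eq:single}. Then (U) holds, because $(\mu_x,\nu_x)$ is admissible. The occupation and exit measures built from $\hat\zeta$ also belong to $\cM(x)$, by Dynkin's formula, so $\hat w(x)=w(x)$. Thus $\hat\zeta=\zeta$ a.s., and \eqref{eq:same} gives $\PP^x(\hat\Pi\in\partial_1O)=0$.

Conversely, assume the two conditions in (b), and let $x\in O$. Every pair in $\cM(x)$ is admissible, and $\hat w(x)=w(x)$. Parts (1) and (3) of Lemma \ref{l:key} give $\mu(\bar O)=w(x)$, and part (2) then gives \eqref{eq:single}. This proves (b).

Part (c) follows from (b), Theorem \ref{t:exist} and Proposition \ref{p:hat}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The fractional Laplacian with drift}\label{sec:stable}

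Let $\alpha\in(0,2)$, let $Z$ be the isotropic $\alpha$-stable process, and let
\[
dX_t=b(X_t)\,dt+dZ_t,\qquad \cL=b\cdot\nabla-(-\Delta)^{\alpha/2}.
\]
Let $O=\{\rho>0\}$ be bounded and nonempty, with $\nabla\rho\ne0$ on $\{\rho=0\}$. We assume that $b$ and $\rho$ are smooth, and bounded together with all their derivatives.

Assumption \ref{a} holds. Since the noise is additive, $X_t$ is a smooth function of the starting point, with derivatives bounded by nonrandom constants, and $|X_t-X_0|\le t\|b\|_\infty+|Z_t|$. Hence $P_tC_0^\infty\subset C_0^\infty$. A dense invariant subspace of $\mathcal D(\cL)$ is a core \cite[Proposition 1.3.3]{EK86}, so (U) holds.

Put $D=b\cdot\nabla$. For $z\in\partial O$, let $k(z)=\inf\{k\ge1:D^k\rho(z)\ne0\}$, which may be infinite. Define
\[
\Sigma=\{z\in\partial O:\ k(z)<1/\alpha\ \text{ and }\ D^{k(z)}\rho(z)>0\}.
\]

\begin{theorem}\label{t:stable}
We have $\partial_1O=\Sigma$, and the following alternative holds.
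\begin{enumerate}
\item[(a)] If $\Sigma$ is open relative to $\partial O$, then comparison holds, and $v$ is the unique generalized viscosity solution for all data.
\item[(b)] Otherwise, \eqref{eq:pde} has no generalized viscosity solution for the data $(1,0)$.
\end{enumerate}
For $\alpha\ge1/2$, case {\rm(a)} always occurs.
\end{theorem}

\begin{proof}
The last assertion is clear: $\Sigma$ is empty if $\alpha\ge1$, and equals $\partial O\cap\{D\rho>0\}$ if $1/2\le\alpha<1$.

Let $\Phi_t$ be the flow of $b$, and let $Z_t^*=\sup_{s\le t}|Z_s|$. For a starting point $y$ put $f_y(t)=\rho(\Phi_ty)$, so that $f_y^{(j)}(t)=D^j\rho(\Phi_ty)$. For $t\le1$, Gronwall's inequality gives $|X_t-\Phi_ty|\le CZ_t^*$ and $|X_t-\Phi_ty-Z_t|\le CtZ_t^*$. Consequently
\begin{align}
|\rho(X_t)-f_y(t)|&\le CZ_t^*,\label{eq:r1}\\
|\rho(X_t)-f_y(t)-\nabla\rho(y)\cdot Z_t|&\le C\big(tZ_t^*+(Z_t^*)^2\big).\label{eq:r2}
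\end{align}
The pair $(Z_t,Z_t^*)$ has the law of $t^{1/\alpha}(Z_1,Z_1^*)$, and $\PP(Z_1^*>r)\le Cr^{-\alpha}$. The Borel-Cantelli lemma along $t=2^{-n}$ therefore gives
\begin{equation}\label{eq:small}
t^{-k}Z_t^*\to0\ \text{ a.s.\ as }t\downarrow0,\qquad\text{whenever }k<1/\alpha .
\end{equation}

\emph{1. Classification of the boundary points.} If $z\in\Sigma$, then $f_z(t)\ge ct^{k(z)}$ for small $t$. By \eqref{eq:r1} and \eqref{eq:small}, $\PP^z(\hat\zeta>0)=1$, so $z\in\partial_1O$.

If $z\in\partial O\setminus\Sigma$, Taylor's formula gives $f_z(t)\le C_1t^{1/\alpha}$ for small $t$. Indeed, either $f_z$ vanishes at $0$ to order at least $1/\alpha$, or its first nonzero derivative there is negative. By \eqref{eq:r2} and scaling,
\[
\liminf_{t\downarrow0}\PP^z(\rho(X_t)<0)\ge\PP\big(\nabla\rho(z)\cdot Z_1<-C_1-1\big)>0 .
\]
So $\PP^z(\zeta=0)>0$, and $z\in\partial_0O$ by the zero-one law.

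\emph{2. Proof of (a).} We check the hypotheses of Proposition \ref{p:local}; Theorem \ref{t:unique}(c) then applies. The L\'evy measure of $Z$ is absolutely continuous and $\partial O$ is Lebesgue null. By the compensation formula, a.s.\ no jump of $X$ lands on $\partial O$. This gives (L2).

Let $z\in\Sigma$ and $k=k(z)$. Since $\Sigma$ is relatively open and $D\rho\ge0$ on $\Sigma$, we have $D\rho\ge0$ on $\partial O$ near $z$. The function $D\rho$ is Lipschitz, and $\dist(\cdot,\partial O)\le C|\rho|$ near $z$. Hence
\[
D\rho\ge-C|\rho|\quad\text{and}\quad D^k\rho\ge c>0
\]
on a neighborhood of $z$. There are thus $r>0$ and $t_0\in(0,1]$ such that, for all $y\in\bar O\cap B_r(z)$,
\[
f_y(0)\ge0,\qquad f_y'\ge-C|f_y|\quad\text{and}\quad f_y^{(k)}\ge c\quad\text{on }[0,t_0].
\]
By Gronwall's inequality $f_y\ge0$ on $[0,t_0]$, and then $e^{Ct}f_y(t)$ is nondecreasing there. Taking the $k$-th finite difference of $f_y$ at $0$ with step $t/k$ gives
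\[
c\,(t/k)^k\le2^k\max_{[0,t]}f_y\le2^ke^{Ct}f_y(t).
\]
So $f_y(t)\ge c't^k$ on $[0,t_0]$, with $c'>0$ independent of $y$. By \eqref{eq:r1}, for $2t\le t_0$,
\[
\sup_{y\in\bar O\cap B_r(z)}\PP^y(\hat\zeta\le t)\le\PP\Big(\sup_{0<s\le2t}s^{-k}Z_s^*\ge c'/C\Big).
\]
The right side tends to $0$ as $t\downarrow0$, by \eqref{eq:small}. This is (L1).

\emph{3. Proof of (b).} Some $z\in\Sigma$ is a limit of points of $\partial_0O$. At those points $w$ vanishes and is upper semicontinuous. By Step 1, $\PP^z(\hat\zeta>0)=1$, so as $t\downarrow0$
\[
\E^z\big[e^{-\lambda t}\hat w(X_t);\,t<\hat\zeta\big]=\E^z\int_{t\wedge\hat\zeta}^{\hat\zeta}e^{-\lambda s}ds\longrightarrow\hat w(z)>0 .
\]
Since $X_t\to z$, these two facts give
\begin{equation}\label{eq:gap}
\liminf_{O\ni y\to z}w(y)=0<\limsup_{O\ni y\to z}\hat w(y).
\end{equation}
By Theorem \ref{t:unique}(a), condition (U) and Lemma \ref{l:key}, any generalized viscosity solution $u$ for the data $(1,0)$ satisfies $\hat w\le v^-\le u\le v^+\le w$ on $O$. By \eqref{eq:gap}, $u$ cannot be continuous at $z$.
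\end{proof}

\begin{remark}
In the example of Section \ref{sec:ex}, we may take $\rho=|x|^2-1$ near the inner sphere. Then $D\rho=2x_1$ and $D^2\rho=2$. For $\alpha<1/2$, the part of $\Sigma$ on this sphere is the closed hemisphere $\{x_1\ge0\}$, so case (b) occurs.

The function $\E^x[t\wedge\hat\zeta]$ is comparable to $\hat w(x)$ for fixed $t>0$. By \eqref{eq:gap}, it has no limit at the inner equator. Thus the continuity at tangential points, proved in \cite{ZZ18} for $\alpha\ge1/2$, can fail for every $\alpha<1/2$, even with a constant drift.
\end{remark}

\subsection{Non-stationary problems}

Return to a general $X$. Let $Q=(0,T)\times O$, and suppose that the space-time process $Y_s=(t+s,X_s)$, with generator $\partial_t+\cL$, satisfies Assumption \ref{a}. Write $\kappa_Q$ and $\hat\kappa_Q$ for the constants associated with $Y$ and $Q$.

\begin{corollary}\label{c:cyl}
We have $\kappa_Q\le\kappa$ and $\hat\kappa_Q\le\hat\kappa$. In particular, if $\kappa=0$, then the Feynman-Kac functional of $Y$ is a generalized viscosity solution of
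\[
-\partial_tu-\cL u+\lambda u-\ell=0\text{ on }Q,\qquad u=g\text{ on }Q^c,
\]
for all data. In case {\rm(a)} of Theorem \ref{t:stable}, it is the only one.
\end{corollary}

\begin{proof}
From $(t,x)\in\bar Q$, the exit time of $Y$ from $\bar Q$ is $\zeta\wedge(T-t)$. Hence $\partial_1Q\subset[0,T)\times(O\cup\partial_1O)$. If $N\supset\partial_1O$ is open, then $N'=(-\infty,T)\times(O\cup N)$ is an open set containing $\partial_1Q$. The exit point from $\bar Q$ lies in $N'$ only if $\zeta<T-t$ and $\Pi\in N$. This gives $\kappa_Q\le\kappa$. The same argument with $\hat\zeta$ gives $\hat\kappa_Q\le\hat\kappa$.

For the process of Section \ref{sec:stable}, the invariance argument given there shows that $C_0^\infty(\R^{d+1})$ is a core for $Y$. Now apply Theorems \ref{t:exist} and \ref{t:unique}.
\end{proof}

The existence statement for $\partial_1O=\emptyset$ appears in \cite{HSW18} as a consequence of their main theorem. However, \eqref{H} does not hold for $Q$ when $O$ is connected, since $\partial Q$ is then connected and contains points of both types. Corollary \ref{c:cyl} supplies a proof of that statement.

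\section{Summary}

The Feynman-Kac functional solves the generalized Dirichlet problem for all data exactly when $\kappa=0$, and the single pair of data $(1,0)$ decides this. It solves the problem and comparison holds exactly when $\hat\kappa=0$ and (U) holds. Neither result needs regularity of $\partial O$, ellipticity, or separation of regular and irregular points. For stable processes with smooth drift on smooth domains, the criterion reduces to the order of contact between the drift and the boundary.

Two questions are not settled here. When $\kappa>0$, a continuous function other than $v$ may still solve \eqref{eq:pde}. Theorem \ref{t:unique}(a) confines it between $v^-$ and $v^+$, but we decide its existence only in the setting of Theorem \ref{t:stable}. We have also not treated the controlled problem, in which $\cL$ is replaced by a supremum of generators.

\appendix
\section{Condition (U) and the martingale problem}\label{sec:mp}

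On the one-point compactification $\R^d\cup\{\infty\}$, define $\cL_0(\phi+c)=\cL\phi$ for $\phi\in C_0^\infty$ and $c\in\R$, with the value $0$ at $\infty$. We use two results of \cite{EK86}.
\begin{itemize}
\item Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK86}. Let an operator on a compact metric space be defined on a dense algebra of continuous functions, take continuous values, annihilate constants and satisfy the positive maximum principle. Then every probability measure that annihilates its range is the marginal law of a stationary solution of its martingale problem.
\item Well-posedness of a martingale problem with a separating domain is preserved when a bounded jump generator is added \cite[Theorem 4.10.3]{EK86}.
\end{itemize}

\begin{proposition}
If the martingale problem for $\cL_0$ is well posed, then {\rm(U)} holds.
\end{proposition}

\begin{proof}
Let $(\mu,\nu)\in\cM(x)$, and define a measure $m$ by $m(f)=\mu(f)+\nu(Rf)$. Then $m(\lambda\phi-\cL\phi)=\phi(x)$ for all $\phi\in C_0^\infty$. Testing \eqref{eq:dyn} with cut-off functions increasing to $1$, and using \eqref{eq:chi}, gives
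\[
\lambda m(\R^d)=\lambda\mu(\bar O)+\nu(O^c)\le1 .
\]
Complete $\lambda m$ to a probability measure $\pi$ by placing the remaining mass at $\infty$. Then $\pi$ annihilates the range of $\cL_1f=\cL_0f+\lambda(f(x)-f)$. So $\pi$ is the marginal law of a stationary solution of the martingale problem for $\cL_1$.

That problem is well posed. Its solution is the process $X$, with $\infty$ as a trap, sent back to $x$ at the jump times of an independent Poisson process of rate $\lambda$. The law of this process at time $t$ converges to $\lambda R(x,\cdot)$ as $t\to\infty$. Hence $m=R(x,\cdot)$, which is \eqref{eq:adm}.
\end{proof}

\end{document}
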